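\documentclass[a4paper,12pt]{amsart}

\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Lmod}[1]{{}_{#1}\M}
\newcommand{\Bimod}[1]{{}_{#1}\M_{#1}}
\newcommand{\qh}[1]{{}_{#1}^{\phantom{#1}}\M_{#1}^{#1}}
\newcommand{\Homqh}{{}_{A}^{\phantom{A}}\mathsf{Hom}_{A}^{A}}
\newcommand{\Hombi}{{}_{A}\mathsf{Hom}_{A}}
\newcommand{\id}{\mathsf{Id}}
\newcommand{\cl}[1]{\overline{#1}}
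\newcommand{\cof}{\mathbin{\widetilde{\otimes}}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\title[Preantipodes and Frobenius functors: a short proof]{Preantipodes and Frobenius functors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Saracco's theorem that the Frobenius property of the free quasi-Hopf bimodule functor characterizes the quasi-bialgebras with a preantipode. The argument includes the Structure Theorem for quasi-Hopf bimodules, and the characterization by Hopf monads follows from it.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The link between antipodes and Frobenius structures goes back to Larson and Sweedler \cite{LarsonSweedler}, who showed that finite-dimensional Hopf algebras are Frobenius algebras, and to Pareigis \cite{Pareigis}, who studied the question over commutative rings. Saracco found a form of this link that needs no finiteness assumption, by asking for a functor to be Frobenius, that is, to have isomorphic left and right adjoints. For the free Hopf module functor of a bialgebra, this condition produces a one-sided antipode \cite{Saracco-Hopf}. For the free quasi-Hopf bimodule functor of a quasi-bialgebra, it produces a preantipode. The second result, \cite[Theorem 2.9]{Saracco-Antipodes}, is the subject of this note.

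\begin{theorem*}[Saracco; Theorem \ref{thm:main} below]
Let $A$ be a quasi-bialgebra over a commutative ring $\K$. These conditions are equivalent:
\begin{enumerate}[label=(\arabic*), leftmargin=1cm]
\item $A$ has a preantipode;
\item $-\otimes A:(\Lmod{A},\otimes,\K)\to(\qh{A},\otimes_A,A)$ is a monoidal equivalence;
\item $-\otimes A:\Lmod{A}\to\qh{A}$ is a Frobenius functor;
\item for each $M\in\qh{A}$, the map $\sigma_M:\Homqh(A\otimes A,M)\to\cl{M}=M/MA^+$ sending $f$ to $\cl{f(1\otimes1)}$ is bijective.
\end{enumerate}
\end{theorem*}

The one-sided result has since been revisited in \cite{ArdizzoniBottegoni,ArdizzoniMeniniSaracco} and extended to braided categories in \cite{BottegoniFerriSaracco}, and a Larson--Sweedler theorem for Hopf monads is proved in \cite{CalderonHigueraRubiano}. For the theorem above, the only proof we know of is the original one. Most of it goes into the axiom $\Phi^1S(\Phi^2)\Phi^3=1$ for a candidate preantipode $S$. This is deduced from a formula for $\sigma_M^{-1}$, established in turn for a quasi-Hopf bimodule $\hA$ on $A\otimes A$, for another one on $A\otimes A\otimes A$, for all cofree objects, and for all objects. Along the way an auxiliary map has to be proved colinear by means of the cocycle identity for $\Phi$ \cite[Lemma 2.7]{Saracco-Antipodes}. The equivalence of (1) and (2), known as the Structure Theorem, is quoted from \cite{Saracco-Structure}, where it takes a second computation with the cocycle identity.

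Our proof needs neither the formula for $\sigma_M^{-1}$ nor these two computations. Its main point is that the endomorphism algebra of $\hA$ is just $A$. Under (4), the unit $\eta_{\hA}$ has a canonical section, and the failure of this section to be an inverse is therefore measured by a central element $z\in A$. A central element defines a morphism into the cofree object $\tA$ on the regular bimodule. For our $z$ this morphism lies in the kernel of $\sigma_{\tA}$, and so $z=0$. Once $\eta_{\hA}$ is known to be invertible, each preantipode axiom takes one line. In the Structure Theorem, the cocycle computation is replaced by one naturality square.

Several ingredients are borrowed. The object $\hA$, the passage from $\eta_{\hA}^{-1}$ to $S$ and the formula for $\eta^{-1}$ are taken from \cite{Saracco-Structure}, which builds on Hausser and Nill \cite{HausserNill} and on Ardizzoni and Pavarin \cite{ArdizzoniPavarin}. The idempotent attached to a fully faithful Frobenius functor is studied in \cite{Bireflectivity,ArdizzoniBottegoni}. The naturality square is the familiar one showing that a split monic unit of a reflection is invertible. What we add is the central element argument (Lemma \ref{lem:end} and Proposition \ref{prop:key}) and the use of that square in Proposition \ref{prop:structure}. The borrowed steps are proved here as well.

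Section \ref{sec:prelim} sets up the categories and the adjunctions. Section \ref{sec:main} contains the proof. It also shows that the invertibility of $\sigma$ can be tested on $\hA\oplus\tA$ but not on $\hA$ alone. Section \ref{sec:monads} deduces the characterization by Hopf monads, \cite[Theorem 3.2]{Saracco-Antipodes}.

\subsection*{Notations and conventions}

We work over an arbitrary commutative ring $\K$, and $\otimes$ means $\otimes_\K$. No flatness or finiteness is assumed. The categories of left modules and of bimodules over an algebra $A$ are $\Lmod{A}$ and $\Bimod{A}$. Comultiplications and coactions are written $\Delta(a)=a_1\otimes a_2$ and $\delta(m)=m_0\otimes m_1$, with sums omitted. The kernel of the counit $\varepsilon$ is $A^+$, and a subscript $\varepsilon$ on one side of a module indicates that $A$ acts through $\varepsilon$ on that side.

\section{Preliminaries}\label{sec:prelim}

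Everything in this section is standard; see \cite{HausserNill,Saracco-Antipodes,Schauenburg}.

\subsection{Adjoint triples}

Let $\cL\dashv\cF\dashv\cR$ be functors, with unit and counit $\eta,\epsilon$ for the first adjunction and $\gamma,\theta$ for the second. Suppose that $\cF$ is fully faithful, so that $\epsilon$ and $\gamma$ are invertible, and put
\[
T\coloneqq\cF\cL,\qquad \sigma\coloneqq\cL\theta\circ(\epsilon\cR)^{-1}:\cR\to\cL .
\]
Since adjoints are unique up to isomorphism, $\cF$ is \emph{Frobenius} exactly when $\cL\cong\cR$.

\begin{lemma}\label{lem:triple}
We have $\cF\sigma=\eta\circ\theta$ and $T\eta=\eta T$. If $\cF$ is Frobenius, then $\sigma$ is invertible.
\end{lemma}

\begin{proof}
The triangle identities give $\eta\cF=(\cF\epsilon)^{-1}$, $\cL\eta=(\epsilon\cL)^{-1}$ and $\cR\theta=(\gamma\cR)^{-1}$. Hence $\cF\sigma=T\theta\circ\eta\cF\cR=\eta\circ\theta$ and $T\eta=(\cF\epsilon\cL)^{-1}=\eta T$. If $\cL\cong\cR$, then $\cL\theta$ is invertible because $\cR\theta$ is, and so $\sigma$ is invertible.
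\end{proof}

\subsection{Quasi-bialgebras and their Hopf bimodules}

A \emph{quasi-bialgebra} \cite{Drinfeld} is an algebra $A$ with algebra maps $\Delta:A\to A\otimes A$, $\varepsilon:A\to\K$ and an invertible element $\Phi=\Phi^1\otimes\Phi^2\otimes\Phi^3$ of $A\otimes A\otimes A$. One requires that $\varepsilon$ be a counit for $\Delta$, that applying $\varepsilon$ to any one leg of $\Phi$ give $1\otimes1$, and that
\begin{gather*}
\Phi\,(\Delta\otimes A)(\Delta(a))=(A\otimes\Delta)(\Delta(a))\,\Phi\qquad(a\in A),\\
(A\otimes A\otimes\Delta)(\Phi)\,(\Delta\otimes A\otimes A)(\Phi)=(1\otimes\Phi)\,(A\otimes\Delta\otimes A)(\Phi)\,(\Phi\otimes1).
\end{gather*}
A \emph{preantipode} \cite{Saracco-Structure} is a linear map $S:A\to A$ such that, for all $a,b\in A$,
\begin{align}
a_1S(ba_2)&=\varepsilon(a)S(b),\tag{P1}\label{P1}\\
S(a_1b)a_2&=\varepsilon(a)S(b),\tag{P2}\label{P2}\\
\Phi^1S(\Phi^2)\Phi^3&=1.\tag{P3}\label{P3}
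\end{align}

The category $\Bimod{A}$ is monoidal under $\otimes$, with diagonal actions and with conjugation by $\Phi$ as associativity constraint $\mathfrak a$. In it $(A,\Delta,\varepsilon)$ is a comonoid, whose right comodules form the category $\qh{A}$ of \emph{quasi-Hopf bimodules}. Thus an object of $\qh{A}$ is a bimodule $M$ with a bimodule map $\delta:M\to M\otimes A$ such that $m_0\varepsilon(m_1)=m$ and
\begin{equation}\label{eq:coass}
\Phi^1(m_0)_0\otimes\Phi^2(m_0)_1\otimes\Phi^3m_1=m_0\Phi^1\otimes(m_1)_1\Phi^2\otimes(m_1)_2\Phi^3 .
\end{equation}
As for any comonoid in a monoidal category, each $N\in\Bimod{A}$ has a \emph{cofree} comodule $N\cof A$. It is the bimodule $N\otimes A$ with coaction $n\otimes a\mapsto\Phi^{-1}(n\otimes a_1\otimes a_2)\Phi$, and its universal property is the bijection
\begin{equation}\label{eq:cofree}
\Homqh(M,N\cof A)\cong\Hombi(M,N),\qquad f\mapsto(N\otimes\varepsilon)\circ f,
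\end{equation}
whose inverse is $g\mapsto(g\otimes A)\circ\delta$.

\subsection{The free quasi-Hopf bimodule functor}\label{ssec:free}

The functor $\cF=-\otimes A:\Lmod{A}\to\qh{A}$ is defined by $\cF V=V_\varepsilon\cof A$, so that
\[
x(v\otimes a)y=x_1v\otimes x_2ay,\qquad\delta(v\otimes a)=\Phi^{-1}(v\otimes a_1\otimes a_2).
\]
Bimodule maps $M\to V_\varepsilon$ are the same as left module maps from $\cl{M}\coloneqq M/MA^+\cong M\otimes_A\K$ to $V$. By \eqref{eq:cofree}, then, $\cL=\cl{(-)}$ is left adjoint to $\cF$, with
\[
\eta_M(m)=\cl{m_0}\otimes m_1,\qquad\epsilon_V(\cl{v\otimes a})=\varepsilon(a)v.
\]
The counit is the isomorphism $(V\otimes A)\otimes_A\K\cong V$, so $\cF$ is fully faithful.

The algebra $A$ acts on $\cF A=A\otimes A$ by endomorphisms, through right multiplication on the first factor, and for this action $\cF V\cong\cF A\otimes_AV$. The tensor-hom adjunction makes $\cR=\Homqh(\cF A,-)$ right adjoint to $\cF$. Here $(af)(x\otimes y)=f(xa\otimes y)$, the unit is $\gamma_V(v)(x\otimes y)=xv\otimes y$, and the counit is $\theta_M(f\otimes a)=f(1\otimes a)$. Thus Lemma \ref{lem:triple} applies, with
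\[
\sigma_M(f)=\cl{f(1\otimes1)}.
\]

Finally, $\qh{A}$ is monoidal under $\otimes_A$, with coaction $m\otimes_An\mapsto(m_0\otimes_An_0)\otimes m_1n_1$ and unit $A\cong\cF\K$. For every quasi-bialgebra, $\cF$ is strong monoidal \cite[Proposition 3.6]{Schauenburg}. Its structure map is
\[
\xi_{V,W}:(V\otimes A)\otimes_A(W\otimes A)\xrightarrow{\ \cong\ }V\otimes(W\otimes A)\xrightarrow{\ \mathfrak a^{-1}\ }(V\otimes W)\otimes A,
\]
the first arrow being $(v\otimes a)\otimes_Am\mapsto v\otimes am$. The colinearity and the associativity of $\xi$ are the pentagon axiom for $(V,W,A,A)$ and for $(U,V,W,A)$ respectively, and its unitality is the normalization of $\Phi$. In particular, this holds over any $\K$.

\section{Preantipodes from the Frobenius property}\label{sec:main}

\subsection{The main result}

Fix a quasi-bialgebra $A$. We use two cofree objects, both with underlying $\K$-module $A\otimes A$:
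\begin{align*}
\hA&\coloneqq{}_\varepsilon A\cof A, & x(a\otimes b)y&=ay_1\otimes xby_2,\\
\tA&\coloneqq A\cof A, & x(a\otimes b)y&=x_1ay_1\otimes x_2by_2.
\end{align*}
Their right actions agree, so
\begin{equation}\label{eq:same}
\hA A^+=\tA A^+\quad\text{inside }A\otimes A.
\end{equation}
Let $\pi$ be the bimodule map $A\otimes\varepsilon:\hA\to{}_\varepsilon A$. Left multiplication by $c\in A$ is a bimodule endomorphism of ${}_\varepsilon A$, so $\ell_c(a\otimes b)\coloneqq ca\otimes b$ defines an endomorphism of $\hA$ in $\qh{A}$.

\begin{lemma}\label{lem:end}
The map $c\mapsto\ell_c$ is an algebra isomorphism $A\to\Homqh(\hA,\hA)$.
\end{lemma}

\begin{proof}
It is an algebra map, and it is injective because $\pi\ell_c(1\otimes1)=c$. Given an endomorphism $e$, put $g=\pi\circ e$ and $c=g(1\otimes1)$. Left linearity of $g$ gives $g(a\otimes b)=\varepsilon(b)g(a\otimes1)$. Using this and then right linearity, we get
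\[
g(a\otimes1)=g(a_1\otimes a_2)=g\big((1\otimes1)a\big)=ca.
\]
Hence $\pi\circ e=\pi\circ\ell_c$, and $e=\ell_c$ by \eqref{eq:cofree}.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
If $\sigma_{\hA}$ is bijective and $\sigma_{\tA}$ is injective, then $\eta_{\hA}$ is invertible.
\end{proposition}

\begin{proof}
Put $\nu=\theta_{\hA}\circ\cF(\sigma_{\hA}^{-1})$. Then $\eta_{\hA}\circ\nu=\id$ by Lemma \ref{lem:triple}, and by Lemma \ref{lem:end} there is $z\in A$ with
\[
\id-\nu\circ\eta_{\hA}=\ell_z .
\]
We must show that $z=0$. As $\eta$, $\sigma$ and $\theta$ are natural, $\nu\circ\eta_{\hA}$ commutes with every $\ell_a$, so $z$ is central. Moreover $\eta_{\hA}\circ\ell_z=0$. Evaluating at $1\otimes1$ and applying $\varepsilon$ to the last factor, we find that $z\otimes1\in\hA A^+$.

Because $z$ is central,
\[
g:\cF A\to A,\qquad x\otimes y\mapsto\varepsilon(x)yz,
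\]
is a bimodule map. By \eqref{eq:cofree} it corresponds to a morphism $f:\cF A\to\tA$, and
\[
f(1\otimes1)=(g\otimes A)(\Phi^{-1})=z\otimes1 .
\]
This element lies in $\tA A^+$ by \eqref{eq:same}, which means that $\sigma_{\tA}(f)=0$. Therefore $f=0$, so $g=0$ and $z=g(1\otimes1)=0$.
\end{proof}

The remaining two propositions make up the Structure Theorem of \cite{Saracco-Structure}.

\begin{proposition}\label{prop:S}
If $\eta_{\hA}$ is invertible, then $A$ has a preantipode.
\end{proposition}

\begin{proof}
Consider the bimodule map $\lambda=\pi\circ\eta_{\hA}^{-1}:T\hA\to{}_\varepsilon A$ and define $S(b)=\lambda(\cl{1\otimes b}\otimes1)$. Naturality of $\eta$ with respect to $\ell_a$ and right linearity of $\lambda$ give
\[
\lambda(\cl{a\otimes b}\otimes c)=aS(b)c.
\]
Applying $\lambda$ to the three equalities
\begin{align*}
\cl{a_1\otimes ba_2}\otimes1&=\varepsilon(a)\,\cl{1\otimes b}\otimes1,\\
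\cl{1\otimes a_1b}\otimes a_2&=a\,(\cl{1\otimes b}\otimes1),\\
\cl{\Phi^1\otimes\Phi^2}\otimes\Phi^3&=\eta_{\hA}(1\otimes1)
\end{align*}
yields \eqref{P1}, \eqref{P2} and \eqref{P3}, in this order.
\end{proof}

\begin{proposition}\label{prop:structure}
If $A$ has a preantipode $S$, then $\eta_M$ is invertible for all $M\in\qh{A}$.
\end{proposition}

\begin{proof}
Define a $\K$-linear map
\[
\rho_M:TM=\cl{M}\otimes A\to M,\qquad\cl{m}\otimes a\mapsto\Phi^1m_0S(\Phi^2m_1)\Phi^3a .
\]
It is well defined: by \eqref{P1}, replacing $m$ with $mb$ multiplies the right-hand side by $\varepsilon(b)$. It is a left inverse of $\eta_M$, because
\begin{align*}
\rho_M\eta_M(m)&=\Phi^1(m_0)_0S\big(\Phi^2(m_0)_1\big)\Phi^3m_1\\
&=m_0\Phi^1S\big((m_1)_1\Phi^2\big)(m_1)_2\Phi^3=m\,\Phi^1S(\Phi^2)\Phi^3=m
\end{align*}
by \eqref{eq:coass}, \eqref{P2} and \eqref{P3}. The formula for $\rho_M$ involves only the actions and the coaction of $M$, so $h\circ\rho_M=\rho_N\circ Th$ for every morphism $h:M\to N$ in $\qh{A}$. Taking $h=\eta_M$ and using Lemma \ref{lem:triple}, we obtain
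\[
\eta_M\circ\rho_M=\rho_{TM}\circ T\eta_M=\rho_{TM}\circ\eta_{TM}=\id .
\]
Thus the morphism $\eta_M$ is bijective, and hence it is an isomorphism in $\qh{A}$.
\end{proof}

These three propositions close a cycle of implications.

\begin{theorem}\label{thm:main}
Let $A$ be a quasi-bialgebra over a commutative ring $\K$. These conditions are equivalent:
\begin{enumerate}[label=(\arabic*), leftmargin=1cm]
\item $A$ has a preantipode;
\item $-\otimes A:(\Lmod{A},\otimes,\K)\to(\qh{A},\otimes_A,A)$ is a monoidal equivalence;
\item $-\otimes A:\Lmod{A}\to\qh{A}$ is a Frobenius functor;
\item $\sigma_M$ is bijective for each $M\in\qh{A}$;
\item $\sigma_{\hA}$ is bijective and $\sigma_{\tA}$ is injective;
\item $\eta_{\hA}$ is invertible.
\end{enumerate}
\end{theorem}

\begin{proof}
By \S\ref{ssec:free}, $\cF$ is strong monoidal and $\epsilon$ is invertible, so Proposition \ref{prop:structure} gives $(1)\Rightarrow(2)$. A quasi-inverse of an equivalence is adjoint to it on both sides, which gives $(2)\Rightarrow(3)$. Lemma \ref{lem:triple} gives $(3)\Rightarrow(4)$, and $(4)\Rightarrow(5)$ is trivial. The implications $(5)\Rightarrow(6)$ and $(6)\Rightarrow(1)$ are Propositions \ref{prop:key} and \ref{prop:S}.
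\end{proof}

The case $\Phi=1\otimes1\otimes1$ is \cite[Theorem 2.12]{Saracco-Antipodes}.

\begin{corollary}\label{cor:Hopf}
A bialgebra satisfies the conditions of Theorem \ref{thm:main} if and only if it is a Hopf algebra.
\end{corollary}

\begin{proof}
Here \eqref{P3} reads $S(1)=1$, and then \eqref{P1} and \eqref{P2} with $b=1$ are the antipode axioms. Conversely, an antipode is unital and anti-multiplicative, so it satisfies \eqref{P1}--\eqref{P3}.
\end{proof}

\subsection{Testing the Frobenius property on one object}

In \cite[Remark 2.11]{Saracco-Antipodes} it is left open whether a single component of $\sigma$ can detect the invertibility of all the others.\footnote{A passage in the arXiv source of that paper, suppressed in the compiled text, names $\hA$ as a candidate and observes that the original proof uses only three components of $\sigma$.} Since $\sigma_{M\oplus N}=\sigma_M\oplus\sigma_N$, condition (5) shows that the component at $\hA\oplus\tA$ does. For one-sided Hopf modules the analogue of $\hA$ is already enough \cite{Saracco-Hopf}. In the present setting the second summand cannot be omitted.

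\begin{example}
Let $\K$ be a field and let $B=\K1\oplus\K x$ be the bialgebra with $x^2=x$, $\Delta(x)=x\otimes x$ and $\varepsilon(x)=1$. It is not a Hopf algebra, because the group-like element $x$ is not invertible.

As $B^+=\K(1-x)$, the map $\cl{m}\mapsto mx$ identifies $\cl{M}$ with $Mx$. Now $\widehat{B}x=\K(x\otimes x)$, so $\cL\widehat{B}$ has basis $\cl{x\otimes1}$. By \eqref{eq:cofree}, the elements $f$ of $\cR\widehat{B}$ correspond to the bimodule maps $\cF B\to{}_\varepsilon B$. These are the maps $a\otimes b\mapsto s(a)b$, where $s:B\to B$ is linear and $s(xa)x=s(a)$ for all $a$. This condition says that $s(1)=s(x)=tx$ for some $t\in\K$, and then $\sigma_{\widehat{B}}(f)=t\,\cl{x\otimes1}$. Hence $\sigma_{\widehat{B}}$ is bijective, although $-\otimes B$ is not Frobenius by Corollary \ref{cor:Hopf}.
\end{example}

\section{Preantipodes from Hopf monads}\label{sec:monads}

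For completeness we also derive the second characterization in \cite{Saracco-Antipodes}. Here we follow the idea of \cite[Proposition 3.7]{Saracco-Antipodes}, which is to compare the colax structure of $\cL$ with $\eta$.

As the left adjoint of a strong monoidal functor, $\cL$ is colax monoidal. Its structure consists of the isomorphism $\epsilon_\K:\cl{A}\to\K$ and of the maps $\psi_{M,N}=\epsilon\circ\cL\big(\xi\circ(\eta_M\otimes_A\eta_N)\big)$, that is,
\[
\psi_{M,N}:\cl{M\otimes_AN}\to\cl{M}\otimes\cl{N},\qquad\cl{m\otimes_An}\mapsto\cl{m_0}\otimes\cl{m_1n}.
\]
The adjunction $\cL\dashv\cF$ is \emph{lax-lax} if $\cL$ has a lax monoidal structure making $\eta$ and $\epsilon$ monoidal transformations. We use Kelly's doctrinal adjunction \cite{Kelly} (see also \cite[Propositions 3.93 and 3.96]{AguiarMahajan}): an adjunction with lax monoidal right adjoint is lax-lax exactly when the induced colax structure of the left adjoint is invertible.

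In the terminology of \cite{BruguieresLackVirelizier}, $\cL\dashv\cF$ is a \emph{Hopf adjunction} if the maps
\begin{equation}\label{eq:Hopf}
(\cl{M}\otimes\epsilon_V)\circ\psi_{M,\cF V}\qquad\text{and}\qquad(\epsilon_V\otimes\cl{M})\circ\psi_{\cF V,M}
\end{equation}
are invertible for all $M$ and $V$. The monad $T$, with multiplication $\mu=\cF\epsilon\cL$ and colax structure $\xi^{-1}\circ\cF\psi$, is a \emph{Hopf monad} if the fusion operators
\begin{equation}\label{eq:fusion}
(TM\otimes_A\mu_N)\circ\xi^{-1}\circ\cF\psi_{M,TN}\qquad\text{and}\qquad(\mu_M\otimes_ATN)\circ\xi^{-1}\circ\cF\psi_{TM,N}
\end{equation}
are invertible for all $M$ and $N$.

\begin{theorem}[{\cite[Theorem 3.2]{Saracco-Antipodes}}]
Let $A$ be a quasi-bialgebra. These conditions are equivalent:
\begin{enumerate}[label=(\alph*), leftmargin=1cm]
\item $A$ has a preantipode;
\item $\psi_{M,N}$ is invertible for all $M,N\in\qh{A}$;
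\item $\psi_{\hA,\cF A}$ is invertible;
\item $\cL\dashv\cF$ is a lax-lax adjunction;
\item $\cL\dashv\cF$ is a Hopf adjunction;
\item $T$ is a Hopf monad.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the isomorphisms $\cl{M\otimes_AN}\cong M\otimes_A\cl{N}$ and $\cl{M}\otimes\cl{N}\cong(\cl{M}\otimes A)\otimes_A\cl{N}$, the map $\psi_{M,N}$ becomes $\eta_M\otimes_A\cl{N}$. So (a) implies (b) by Proposition \ref{prop:structure}, and (b) trivially implies (c). Since $\cl{\cF A}\cong A$, condition (c) says that $\eta_{\hA}$ is invertible, and this implies (a) by Proposition \ref{prop:S}. Doctrinal adjunction shows that (b) and (d) are equivalent.

In \eqref{eq:Hopf} and \eqref{eq:fusion} the maps $\epsilon$, $\mu$ and $\xi$ are invertible, so (b) implies both (e) and (f). Conversely, (e) gives (c) on taking $M=\hA$ and $V=A$. Likewise (f) gives (c) on taking $M=\hA$ and $N=\cF A$, because $T\cF A\cong\cF A$ and the fully faithful functor $\cF$ reflects isomorphisms.
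\end{proof}

\end{document}
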